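\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\id}{\mathrm{id}}
\newcommand{\mat}{\mathrm{M}}
\newcommand{\gl}{\mathrm{GL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Rows}{\mathcal{R}}
\newcommand{\Cols}{\mathcal{C}}
\newcommand{\magn}[1]{\llbracket #1 \rrbracket}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Cat}{Cat}

\title{Optimal Height Bounds for Finite Matrix Monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

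\begin{document}
\maketitle

\begin{abstract}
We determine how large the entries of a finite monoid of rational $d\times d$ matrices can be in terms of its generators. Ait El Manssour, Guttenberg, Lhote, Shirmohammadi and Worrell showed that generators of height $H$ give a monoid of height $H^{O(d^7)}$, and deduced that finiteness and membership are in \textsc{PSpace}. We prove the bound $d^{O(d)}H^{d-1}=H^{O(d)}$, in which the exponent $d-1$ is optimal. For integer generators with $b$-bit entries, the worst-case bitsize in the monoid is $(d-1)b+\Theta(d\log d)$. This also improves the bound of Babai, Beals and Rockmore for finite groups. As consequences, the largest cardinality of such a monoid is $H^{\Theta(d^3)}$, and finiteness is decidable in nondeterministic space $O(d^2\log H+\log n)$ on inputs of length $n$.
\end{abstract}

\section{Introduction}

\subsection{Main Results}

Let $X\subseteq\mat_d(\Q)$ generate a finite monoid $X^*$. How many bits are needed to write down an element of $X^*$? Ait El Manssour, Guttenberg, Lhote, Shirmohammadi and Worrell~\cite{AGLSW} gave the first polynomial bound. In terms of the height $\magn{\cdot}$, recalled in Section~\ref{sec:height}, their theorem reads
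\[
\magn{X^*}\le\magn{X}^{O(d^7)}.
\]
Their polynomial-space algorithms for finiteness and for membership in finite monoids are corollaries of this inequality, and they ask whether the exponent can be lowered.

We show that the right exponent is $\Theta(d)$. Let $e\le d$ be the largest dimension of a composition factor of $\Q^d$ under $X^*$. We prove the following.
\begin{enumerate}
\item \textbf{Norm bound} (Theorem~\ref{thm:norm}). If the generators have Euclidean operator norm at most $M$, where $M\geq1$, then every element of $X^*$ has norm at most $(2e)^{20d}M^{d-1}$. This does not depend on the number of generators or on their denominators.
\item \textbf{Height bound} (Theorem~\ref{thm:height}). With $H=\magn{X\cup\{\id_d\}}$ we have
\[
\magn{X^*}\le(2e)^{20d}H^{d-1},\qquad\text{and hence}\qquad \magn{X^*}\le\magn{X}^{O(d)}.
\]
\item \textbf{Optimality} (Proposition~\ref{prop:lower}). In every dimension, generators with entries in $\{0,\pm A\}$ can produce a finite monoid with an entry of absolute value at least $4^{-d}d^{d-2}A^{d-1}$. If $d$ is a power of two, these examples satisfy $\magn{X^*}\ge H^{d-1}$.
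\end{enumerate}
Thus for integer generators with entries of absolute value at most $A$, the largest possible entry of a finite monoid is $d^{\Theta(d)}A^{d-1}$. When $e$ is bounded, the upper and lower bounds differ only by a factor $2^{O(d)}$.

The table compares our bounds with those that follow from~\cite{AGLSW}. Space is nondeterministic, and a term logarithmic in the input length is omitted.
\begin{center}
\begin{tabular}{lll}
\hline
 & From~\cite{AGLSW} & This paper\\
\hline
Height of $X^*$ & $H^{O(d^7)}$ & $H^{\Theta(d)}$\\
Bitsize, for $b$-bit integer generators & $O(d^7(b+\log d))$ & $(d-1)b+\Theta(d\log d)$\\
Cardinality of $X^*$ & $H^{O(d^9)}$ & $H^{\Theta(d^3)}$\\
Space for finiteness & $O(d^9\log H)$ & $O(d^2\log H)$\\
Space for membership & $O(d^9\log H)$ & $O(d^3\log H)$\\
\hline
\end{tabular}
\end{center}
We do not settle the other question of~\cite{AGLSW} about finiteness, namely whether it lies in a class below \textsc{PSpace}.

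\subsection{Context and Related Work}

Effective bounds on the size of finite rational matrix monoids go back to Mandel and Simon~\cite{MS} and Jacob~\cite{Jacob}. Bumpus et al.~\cite{BHKST} showed that each element is a product of $2^{O(d^2\log d)}$ generators. The height bound of~\cite{AGLSW} combines this with the Wedderburn--Malcev decomposition and a trace argument in the tradition of Sch\"utzenberger~\cite{Sch}. For irreducible monoids, Kiefer and Ryzhikov~\cite{KR} proved the cardinality bound $3^{d^2}$ (see also~\cite{Steinberg}), and they mention stronger bounds on the entries as a further goal.

Better bounds on entries were known for two classes of integer matrices. Suppose that the generators have entries of absolute value at most $A$. For groups, Babai, Beals and Rockmore~\cite{BBR} obtained $A^{d^2}d^{3d^2+3}$. Our theorem lowers both exponents from quadratic to linear. For nonnegative matrices, Weber and Seidl~\cite{WS1,WS2} obtained $5^{d/2}d^dA^{d-1}$. Our theorem gives a bound of this form, with a larger constant in the exponent of $d$, without a sign condition. Recently Kiefer, Mazowiecki, Ryzhikov and Wi\'sniewski~\cite{KMRW} proved the bound $2^{O(d)}$ for $0$--$1$ matrices. The proofs in the nonnegative case count runs of an automaton and use the fact that runs cannot cancel.

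Our proof has three steps and uses no bound on the length of products.

The first step changes the basis so that all short products have norm polynomial in $d$. It is in the spirit of Bochi's inequality for products of length $d$~\cite{Bochi}; see also~\cite{Breuillard}.

The second step passes from short products to all products in an irreducible monoid. As in~\cite{Sch,BBR,AGLSW}, the arithmetic input is that traces are integers. Inverting the trace matrix, which has up to $d^2$ rows, would cost an exponent of order $d^2$. Instead we use its determinant to control a subspace of small codimension in the enveloping algebra, and we write each matrix unit as a product of two elements of that subspace.

The third step bounds the off-diagonal blocks of a reducible monoid by a Catalan-type recurrence. A recurrence of the same shape is the key to~\cite{KMRW}, including the feature that only the smaller of two end blocks is paid for. To obtain it in the presence of cancellation, we treat a matrix coefficient as an almost additive function of paths in a finite graph whose vertices are pairs of shortest lattice vectors.

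\section{Preliminaries}

We write $X^{\le\ell}$ for the set of products of at most $\ell$ matrices from $X$, including the empty product $\id_d$. The \emph{enveloping algebra} of $X\subseteq\mat_d(\Q)$ is the $\Q$-span of $X^*$. It is spanned by $X^{\le d^2}$, since the spans of the sets $X^{\le\ell}$ increase strictly until they stabilise. The monoid $X^*$ is \emph{irreducible} if it preserves no subspace of $\Q^d$ other than $\{0\}$ and $\Q^d$.

\subsection{Norms and Height}\label{sec:height}

Let $Y\subseteq\mat_d(\Q)$ be finite. Let $q$ be the least common denominator of its entries and $A$ their largest absolute value. The \emph{height} of $Y$, as defined in~\cite{AGLSW}, is
\[
\magn{Y}=d\cdot q\cdot(qA)=dq^2A .
\]

A \emph{Euclidean norm} $\norm{\cdot}$ on $\R^d$ is the norm of an inner product, not necessarily the standard one. We use the same symbol for its operator norm. We write $\norm{\cdot}_F$ for the Frobenius norm of a real or complex matrix in an orthonormal basis. The Frobenius norm is submultiplicative and dominates the operator norm. For the standard inner product, a matrix whose largest entry has absolute value $A$ has operator norm between $A$ and $dA$.

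For a general norm $|\cdot|$ we also write $|\cdot|$ for the dual norm on row vectors and for operator norms. We call the norm \emph{invariant} if $|w|\le1$ for all $w\in X^*$. If $X^*$ is finite, then
\begin{equation}\label{eq:invnorm}
|v|=\max_{w\in X^*}\norm{wv}
\end{equation}
is an invariant norm.

John's theorem states that for every norm $|\cdot|$ on $\mathbb F^d$, where $\mathbb F$ is $\R$ or $\C$, there is $h\in\gl_d(\mathbb F)$ with $\norm{h^{-1}v}\le|v|\le\sqrt d\,\norm{h^{-1}v}$ for all $v$ (see~\cite{Breuillard} for the complex case). Applying it to~\eqref{eq:invnorm} gives the following standard fact.

\begin{lemma}\label{lem:john}
For every finite monoid $T\subseteq\mat_d(\mathbb F)$ there is $h\in\gl_d(\mathbb F)$ such that $\norm{h^{-1}wh}\le\sqrt d$ for all $w\in T$.
\end{lemma}

\subsection{Block Decompositions of Matrices}\label{sec:blocks}

Let $\{0\}=V_0\subset V_1\subset\dots\subset V_r=\Q^d$ be a maximal chain of subspaces preserved by $X$. The monoid $X^*$ acts irreducibly on each \emph{composition factor} $V_i/V_{i-1}$. We put
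\[
e_i=\dim V_i/V_{i-1},\qquad e=\max_i e_i .
\]
Fix a Euclidean norm and let $W_i$ be the orthogonal complement of $V_{i-1}\otimes\R$ in $V_i\otimes\R$. With respect to $\R^d=W_1\oplus\dots\oplus W_r$, each $w\in X^*$ has blocks $w_{ik}\colon W_k\to W_i$, which vanish for $i>k$. Since the decomposition is orthogonal,
\begin{equation}\label{eq:blocks}
\max_{i,k}\norm{w_{ik}}\le\norm{w}\le r\max_{i,k}\norm{w_{ik}} .
\end{equation}
The natural isomorphism $W_i\cong(V_i/V_{i-1})\otimes\R$ identifies $w_{ii}$ with the action of $w$ on the composition factor. Hence in a suitable basis of $W_i$ the blocks $w_{ii}$ form an irreducible submonoid of $\mat_{e_i}(\Q)$. This basis need not be orthonormal, which is why we allow arbitrary Euclidean norms.

\section{Irreducible Monoids}

In this section we prove the norm bound for irreducible monoids. We also construct the small sets of test vectors needed in the general case.

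Rationality is essential here. For $t=\pi/(2n)$, the real matrix
\[
\begin{pmatrix}\cos t&-n\sin t\\ n^{-1}\sin t&\cos t\end{pmatrix}
\]
has finite order and norm less than $3$, while its $n$-th power has norm $n$.

\subsection{Rescaling}

The matrix $h$ in Lemma~\ref{lem:john} may be very badly conditioned. We show that the large gaps between its singular values can be shortened without losing control of short products.

\begin{lemma}\label{lem:rescale}
Let $X\subseteq\mat_d(\R)$ generate a finite monoid, and let $M\ge1$ satisfy $\norm a\le M$ for all $a\in X$. Then there is $g\in\gl_d(\R)$ such that
\[
\norm g\,\norm{g^{-1}}\le(d^{10}M)^{d-1}
\qquad\text{and}\qquad
\norm{gwg^{-1}}_F\le d^{3/2}\quad\text{for all }w\in X^{\le d^2}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:john} and the singular value decomposition, there are an orthonormal basis and a matrix $h=\diag(\sigma_1,\dots,\sigma_d)$ in that basis, with $\sigma_1\ge\dots\ge\sigma_d>0$, such that $\hat w:=h^{-1}wh$ has norm at most $\sqrt d$ for all $w\in X^*$. In this proof double subscripts denote entries in that basis. We have
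\begin{equation}\label{eq:entries}
|\hat w_{ij}|\le\sqrt d\quad(w\in X^*),\qquad\qquad |\hat a_{ij}|\le M\sigma_j/\sigma_i\quad(a\in X).
\end{equation}

Put $P=d^5$. Call $c\in\{1,\dots,d-1\}$ \emph{wide} if $\sigma_c/\sigma_{c+1}\ge P^2M$. Set $\delta_c=PM\sigma_{c+1}/\sigma_c$ if $c$ is wide, and $\delta_c=1$ otherwise. Thus $\sigma_{c+1}/\sigma_c\le\delta_c\le1$ for every $c$, and $\delta_c\le1/P$ for wide $c$. Let $\Delta(i,j)=\prod_{i\le c<j}\delta_c$, which equals $1$ if $j\le i$. We claim that
\begin{equation}\label{eq:claim}
|\hat w_{ij}|\le\sqrt d\,\Delta(i,j)\qquad\text{for all }w\in X^{\le d^2}\text{ and all }i,j.
\end{equation}

Write $w=a_1\cdots a_\ell$ and use induction on $\ell$. The case $\ell=0$ is clear. If the interval $[i,j)$ contains no wide index, then~\eqref{eq:claim} follows from~\eqref{eq:entries}. Otherwise fix a wide $c\in[i,j)$, and let $p$ be the projection onto the first $c$ coordinates. Then $\hat w_{ij}$ is the $(i,j)$-entry of
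\[
p\hat w-\hat wp=\sum_{t=1}^{\ell}\hat a_1\cdots\hat a_{t-1}\,(p\hat a_t-\hat a_tp)\,\hat a_{t+1}\cdots\hat a_\ell .
\]
So $\hat w_{ij}$ is a sum of at most $d^4$ terms $\pm\hat u_{ik}\hat a_{kl}\hat v_{lj}$. In each term $a\in X$, the products $u$ and $v$ have length less than $\ell$, and one of the following holds.
\begin{description}
\item[(i)] $k\le c<l$. Then $|\hat a_{kl}|\le M\sigma_l/\sigma_k\le\Delta(k,l)/P$. The intervals $[i,k)$, $[k,l)$ and $[l,j)$ cover $[i,j)$, so by induction the term has absolute value at most $d\,\Delta(i,j)/P$.
\item[(ii)] $l\le c<k$. The intervals $[i,k)$ and $[l,j)$ cover $[i,j)$ and both contain $c$, so $\Delta(i,k)\Delta(l,j)\le\delta_c\Delta(i,j)$. As $|\hat a_{kl}|\le\sqrt d$, the term has absolute value at most $d^{3/2}\Delta(i,j)/P$.
\end{description}
Since $d^4\cdot d^{3/2}/P=\sqrt d$, this proves~\eqref{eq:claim}.

Now let $D=\diag(\Delta(1,1),\dots,\Delta(1,d))$ and $g=Dh^{-1}$. Conjugation by $D$ divides the $(i,j)$-entry by $\Delta(i,j)$ if $i<j$, and does not increase its absolute value otherwise. By~\eqref{eq:claim}, for $w\in X^{\le d^2}$ all entries of $gwg^{-1}=D\hat wD^{-1}$ have absolute value at most $\sqrt d$. This gives the bound on the Frobenius norm. Finally, $g$ is diagonal, and the ratios of its consecutive diagonal entries are $\delta_c\sigma_c/\sigma_{c+1}\in[1,P^2M]$. Hence $\norm g\,\norm{g^{-1}}\le(P^2M)^{d-1}$.
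\end{proof}

\subsection{From Short Products to All Products}

\begin{proposition}\label{prop:short}
Let $X^*\subseteq\mat_d(\Q)$ be finite and irreducible, and fix a Euclidean norm. Let $R\ge d$ satisfy $\norm w_F\le R$ for all $w\in X^{\le d^2}$. Then $\norm w_F\le d^2(2R^2)^{2d}$ for all $w\in X^*$.
\end{proposition}

\begin{proof}
The enveloping algebra $E$ acts faithfully and irreducibly on $\Q^d$, so it is simple. Let $f$ be the degree of its centre over $\Q$, and let $E_\C\subseteq\mat_d(\C)$ be its complex span. By Wedderburn's theorem there is an isomorphism
\[
(\rho_1,\dots,\rho_f)\colon E_\C\to\mat_m(\C)^f
\]
for some $m$. Put $n=\dim E=fm^2\le d^2$. Each of the $f$ simple $E_\C$-modules occurs in the faithful module $\C^d$, so $fm\le d$.

By Lemma~\ref{lem:john} we may assume that $\rho_i(w)$ has standard operator norm at most $\sqrt m$ for all $i$ and all $w\in X^*$. The matrix units of the $f$ factors form a basis of $E_\C$. Let $\norm\cdot_0$ be the Hermitian norm for which this basis is orthonormal, and define a second Hermitian norm by $\norm x_1^2=\norm x_0^2+\norm x_F^2$. Then
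\begin{equation}\label{eq:twonorms}
\norm w_0^2\le n\quad(w\in X^*),\qquad\qquad\norm w_1^2\le2R^2\quad(w\in X^{\le d^2}).
\end{equation}

\emph{A determinant bound.} Let $\tau(x)=\sum_i\tr\rho_i(x)$. For $x\in E$ the number $m\tau(x)$ is the trace of left multiplication by $x$ on $E$, so $\tau(x)\in\Q$. For $w\in X^*$ the eigenvalues of $\rho_i(w)$ are zero or roots of unity, so $\tau(w)$ is an algebraic integer. Hence $\tau(w)\in\Z$.

Choose a basis $b_1,\dots,b_n\in X^{\le d^2}$ of $E$. Let $B$ be the invertible $n\times n$ matrix whose rows are the coordinates of the $b_i$ in the basis of matrix units. The integer matrix $(\tau(b_ib_k))_{i,k}$ equals $B\Pi B^{\mathsf T}$, where $\Pi$ is the permutation matrix that transposes matrix units. Therefore $|\det B|\ge1$.

\emph{A subspace of small codimension.} Take a basis $u_1,\dots,u_n$ of $E_\C$ that is orthonormal for $\norm\cdot_0$ and orthogonal for $\norm\cdot_1$. Order it so that the numbers $s_i=\norm{u_i}_1$ satisfy $s_1\ge\dots\ge s_n\ge1$. Hadamard's inequality for $\norm\cdot_1$ and~\eqref{eq:twonorms} give
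\[
s_1\cdots s_n\le|\det B|\,s_1\cdots s_n\le\prod_{i=1}^n\norm{b_i}_1\le(2R^2)^{n/2}.
\]
Put $j=\lceil m/2\rceil$. Since $s_j^{\,j}\le s_1\cdots s_n$ and $n/(2j)\le fm\le d$, we get $s_j\le(2R^2)^d$. The span $U$ of $u_j,\dots,u_n$ has codimension $j-1<m/2$ in $E_\C$, and
\begin{equation}\label{eq:U}
\norm x_F\le(2R^2)^d\,\norm x_0\qquad\text{for all }x\in U.
\end{equation}

\emph{Factorising the matrix units.} Fix one of the $f$ factors, regarded as a subspace of $E_\C$. Consider a matrix unit $\alpha\beta^*$ in it, where $\alpha$ and $\beta$ are standard basis vectors of $\C^m$ and the star denotes conjugate transposition. The sets
\[
\{z\in\C^m:\alpha z^*\in U\}\qquad\text{and}\qquad\{z\in\C^m:z\beta^*\in U\}
\]
are complex subspaces of codimension less than $m/2$. They therefore share a unit vector $z$. Then $\alpha\beta^*=(\alpha z^*)(z\beta^*)$, and both factors are elements of $U$ with $\norm\cdot_0$-norm $1$. By~\eqref{eq:U} and submultiplicativity, this matrix unit, as an element of $\mat_d(\C)$, has Frobenius norm at most $(2R^2)^{2d}$.

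By~\eqref{eq:twonorms} and the Cauchy--Schwarz inequality, each $w\in X^*$ is a linear combination of matrix units in which the absolute values of the coefficients sum to at most $n\le d^2$. The result follows.
\end{proof}

\begin{theorem}\label{thm:irreducible}
Let $X^*\subseteq\mat_d(\Q)$ be finite and irreducible, and fix a Euclidean norm. Let $M\ge1$ satisfy $\norm a\le M$ for all $a\in X$. Then $\norm w\le d^{18d}M^{d-1}$ for all $w\in X^*$.
\end{theorem}

\begin{proof}
If $d=1$, then $X^*\subseteq\{0,\pm1\}$. Let $d\ge2$ and take $g$ from Lemma~\ref{lem:rescale}. Apply Proposition~\ref{prop:short} to the Euclidean norm $v\mapsto\norm{gv}$, with $R=d^{3/2}$. For all $w\in X^*$ we obtain
\[
\norm{gwg^{-1}}\le d^2(2d^3)^{2d}\le d^{8d+2}.
\]
Hence $\norm w\le(d^{10}M)^{d-1}d^{8d+2}\le d^{18d}M^{d-1}$.
\end{proof}

\subsection{Small Sets of Test Vectors}

The next lemma applies classical arguments of Minkowski to a lattice preserved by the monoid.

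\begin{lemma}\label{lem:test}
Let $X^*\subseteq\mat_d(\Q)$ be finite and irreducible, and let $|\cdot|$ be an invariant norm on $\R^d$. There are a set $\Cols$ of column vectors and a set $\Rows$ of row vectors such that
\begin{description}
\item[(i)] each set has at most $3^d$ elements, all of norm at most $1$;
\item[(ii)] $X\Cols\subseteq\Cols$ and $\Rows X\subseteq\Rows$;
\item[(iii)] $|\xi|\le d^d\max_{y\in\Cols}|\xi y|$ for every row vector $\xi$, and $|v|\le d^d\max_{x\in\Rows}|xv|$ for every column vector $v$.
\end{description}
\end{lemma}

\begin{proof}
The $\Z$-span of $X^*\Z^d$ is a lattice preserved by $X$. Multiply it by a positive real number to obtain a lattice $\Lambda$ whose shortest nonzero vectors have norm $1$. Let $K$ be the closed unit ball and put $\Cols=\Lambda\cap K$. Clearly $X\Cols\subseteq\Cols$. The open balls of radius $1/2$ about the points of $\Cols$ are disjoint and lie in $\frac32K$, so $\Cols$ has at most $3^d$ elements.

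The span of $\Cols$ is nonzero, defined over $\Q$ and preserved by $X$. By irreducibility $\Cols$ contains a basis $y_1,\dots,y_d$. Put $J=|\det(y_1,\dots,y_d)|$, which is at least the covolume of $\Lambda$. The interior of $K$ contains no nonzero lattice point, so $\vol K\le2^dJ$ by Minkowski's convex body theorem.

Let $v=\sum_ic_iy_i\in K$. The convex hull of $\pm v$ and the vectors $\pm y_k$, $k\ne i$, lies in $K$ and has volume $2^d|c_i|J/d!$. Thus $|c_i|\le d!$ for each $i$, and $\sum_i|c_i|\le d\cdot d!\le d^d$. This proves the first inequality in~(iii).

The transposed monoid is finite and irreducible, and the dual norm is invariant for it. The same construction therefore gives $\Rows$.
\end{proof}

\section{Height Bound for Finite Monoids}

We now remove the assumption of irreducibility. We first bound the off-diagonal blocks, then deduce the norm bound, and finally treat denominators.

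\subsection{Off-Diagonal Blocks}\label{sec:off}

Let $X^*\subseteq\mat_d(\Q)$ be finite, with blocks $w_{ik}$ as in Section~\ref{sec:blocks}. Equip each $W_i$ with a norm $|\cdot|$ that is invariant for the diagonal blocks $w_{ii}$. Let $\Rows_i$ and $\Cols_i$ be the sets given by Lemma~\ref{lem:test}, and put
\[
S_i=3^{e_i},\qquad\omega_i=e_i^{e_i},\qquad\theta_i=\omega_i^2S_i^4 .
\]
Choose numbers $\mu_i\ge1$ such that $|a_{ik}|\le\mu_i$ for all $a\in X$ and $k>i$.

For $i<k$ we define a directed graph $G_{ik}$ on the vertex set $\Rows_i\times\Cols_k$. For all $x\in\Rows_i$, $y\in\Cols_k$ and $a\in X$ it has an edge
\[
(x,\;a_{kk}y)\xrightarrow{\ a\ }(xa_{ii},\;y).
\]
Thus the first component evolves forwards along a path and the second evolves backwards. A path $\pi$ whose labels have product $w$ leads from a vertex $(x,w_{kk}y)$ to the vertex $(xw_{ii},y)$. Its \emph{value} is
\[
\val(\pi)=x\,w_{ik}\,y .
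\]
Conversely, any $x\in\Rows_i$, any $y\in\Cols_k$ and any sequence of generators determine such a path. We write $\nu(\pi)$ for the number of distinct vertices visited by $\pi$.

Define numbers $b_{ik}$, for $i<k$, by the recurrence
\begin{equation}\label{eq:rec}
b_{ik}=2\mu_i+7\sum_{i<j<k}\theta_j\,b_{ij}\,b_{jk}.
\end{equation}
The following bound is linear in $\nu(\pi)$ and otherwise involves only the smaller of the two end blocks. These two features keep a large block from being paid for at every level of the recursion.

\begin{proposition}\label{prop:path}
Every path $\pi$ in $G_{ik}$ satisfies $|\val(\pi)|\le\nu(\pi)\min(S_i,S_k)\,b_{ik}$.
\end{proposition}

\begin{proof}
We use induction on $k-i$. Put $\gamma=\sum_{i<j<k}\theta_jb_{ij}b_{jk}$, which is $0$ if $k=i+1$.

\emph{Values are almost additive.} Consider a concatenation $\pi\pi'$, where the labels of $\pi$ and $\pi'$ have products $u$ and $v$. Let $x$ be the first component of its initial vertex and $y$ the second component of its final vertex. The two paths meet at $(xu_{ii},v_{kk}y)$, so block multiplication gives
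\[
\val(\pi\pi')-\val(\pi)-\val(\pi')=\sum_{i<j<k}(xu_{ij})(v_{jk}y).
\]
For $y'\in\Cols_j$, the number $xu_{ij}y'$ is the value of a path in $G_{ij}$ with the same labels and the same first components as $\pi$. That path visits at most $\min(\nu(\pi),S_i)\,S_j$ vertices. The induction hypothesis and Lemma~\ref{lem:test}(iii) give
\[
|xu_{ij}|\le\omega_j\min(\nu(\pi),S_i)\,S_j^2\,b_{ij}.
\]
In the same way, using paths in $G_{jk}$ with the same second components as $\pi'$,
\[
|v_{jk}y|\le\omega_j\min(\nu(\pi'),S_k)\,S_j^2\,b_{jk}.
\]
Consequently
\begin{equation}\label{eq:defect}
|\val(\pi\pi')-\val(\pi)-\val(\pi')|\le\gamma\,\min(\nu(\pi),S_i)\,\min(\nu(\pi'),S_k).
\end{equation}

The rest of the proof uses only~\eqref{eq:defect} and three facts. Empty paths have value $0$. Edges have value at most $\mu_i$ in absolute value. The set of all values is bounded, because $X^*$ is finite. These hypotheses are preserved if we reverse all edges and paths and exchange $S_i$ with $S_k$. We may therefore assume that $S_k\le S_i$.

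Put $\eta=\gamma S_k$. Removing factors one at a time from the left and applying~\eqref{eq:defect}, we obtain
\begin{equation}\label{eq:sum}
\Bigl|\val(\pi_1\cdots\pi_s)-\sum_{t=1}^s\val(\pi_t)\Bigr|\le\eta\sum_{t=1}^s\nu(\pi_t).
\end{equation}

\emph{Short paths and closed paths.} By~\eqref{eq:sum}, a path with $\ell$ edges has value at most $\ell(\mu_i+2\eta)$ in absolute value. If $\pi$ is closed, then~\eqref{eq:sum} gives $|\val(\pi^s)-s\val(\pi)|\le s\eta\nu(\pi)$ for every $s$. Since $\val(\pi^s)$ is bounded, dividing by $s$ and letting $s\to\infty$ yields $|\val(\pi)|\le\eta\nu(\pi)$.

\emph{General paths.} Let $\pi$ be arbitrary, and consider the subgraph formed by its vertices and edges. The path never returns to a strongly connected component of this subgraph after leaving it. Hence
\[
\pi=\pi_1\,\varepsilon_1\,\pi_2\cdots\varepsilon_{s-1}\,\pi_s,
\]
where the $\varepsilon_t$ are single edges and $\pi_t$ visits exactly the vertices of the $t$-th component. The numbers $\nu_t=\nu(\pi_t)$ sum to $\nu(\pi)$, and $s\le\nu(\pi)$.

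Within the $t$-th component choose a path $\pi_t'$ with fewer than $\nu_t$ edges from the end of $\pi_t$ to its start. Then $\pi_t\pi_t'$ is closed and visits $\nu_t$ vertices. By~\eqref{eq:defect} and the previous paragraph,
\[
|\val(\pi_t)|\le|\val(\pi_t\pi_t')|+|\val(\pi_t')|+\eta\nu_t\le\nu_t(\mu_i+4\eta).
\]
A last application of~\eqref{eq:sum} gives
\[
|\val(\pi)|\le\nu(\pi)(\mu_i+4\eta)+(s-1)\mu_i+\eta\bigl(\nu(\pi)+2(s-1)\bigr)\le\nu(\pi)(2\mu_i+7\eta).
\]
Since $2\mu_i+7\eta\le S_kb_{ik}$, the proof is complete.
\end{proof}

\begin{corollary}\label{cor:block}
For all $w\in X^*$ and $i<k$ we have
\[
|w_{ik}|\le64^{k-i}\prod_{i\le l<k}\mu_l\prod_{i\le l\le k}\theta_l .
\]
\end{corollary}

\begin{proof}
Let $\Cat(n)\le4^n$ be the $n$-th Catalan number. We show by induction on $k-i$ that
\[
b_{ik}\le B_{ik}:=\Cat(k-i-1)\prod_{i\le l<k}2\mu_l\prod_{i<l<k}8\theta_l .
\]
For $k=i+1$ this is an equality. For $k>i+1$ we have $2\mu_i\le B_{ik}/8$. The identity $\sum_{i<j<k}\Cat(j-i-1)\Cat(k-j-1)=\Cat(k-i-1)$ shows that the remaining term of~\eqref{eq:rec} is at most $7B_{ik}/8$. This completes the induction.

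A path in $G_{ik}$ visits at most $S_iS_k$ vertices. By Lemma~\ref{lem:test}(iii) and Proposition~\ref{prop:path},
\[
|w_{ik}|\le\omega_i\omega_k\max_{x\in\Rows_i,\,y\in\Cols_k}|xw_{ik}y|\le\omega_i\omega_kS_i^2S_k\,b_{ik}\le\theta_i\theta_kB_{ik}.
\]
The stated bound follows.
\end{proof}

\subsection{The Norm Bound}

\begin{theorem}\label{thm:norm}
Let $X^*\subseteq\mat_d(\Q)$ be finite, with composition factors of dimension at most $e$. Fix a Euclidean norm, and let $M\ge1$ satisfy $\norm a\le M$ for all $a\in X$. Then
\[
\norm w\le2^{14d}\,e^{20d}\,M^{d-1}\qquad\text{for all }w\in X^*.
\]
\end{theorem}

\begin{proof}
By~\eqref{eq:blocks} every block of a generator has norm at most $M$. By Theorem~\ref{thm:irreducible},
\[
\norm{w_{ii}}\le K_i:=e_i^{18e_i}M^{e_i-1}\qquad\text{for all }w\in X^*.
\]
On $W_i$ use the invariant norm $|v|=\max_{w\in X^*}\norm{w_{ii}v}$. It satisfies $\norm v\le|v|\le K_i\norm v$. Hence we may take $\mu_i=K_iM$ in Section~\ref{sec:off}, and we have $\norm{w_{ik}}\le K_k|w_{ik}|$. Corollary~\ref{cor:block} now gives
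\[
\norm{w_{ik}}\le(64M)^{r-1}\prod_{l=1}^rK_l\theta_l=64^{r-1}\,81^d\,M^{d-1}\prod_{l=1}^re_l^{20e_l}
\]
for $i<k$. The same bound holds for $i=k$. We conclude by~\eqref{eq:blocks}, since $r\cdot64^{r-1}\cdot81^d\le(128\cdot81)^d\le2^{14d}$.
\end{proof}

Because the Euclidean norm is arbitrary, the bound extends to weighted automata with finite image, whose transition monoids may be infinite.

\begin{corollary}
Let $X\subseteq\mat_d(\Q)$ consist of matrices of norm at most $M$, where $M\geq1$. Let $\alpha$ be a rational row vector and $\beta$ a rational column vector. If the set $\alpha X^*\beta$ is finite, then its elements have absolute value at most $(2d)^{20d}M^{d-1}\norm\alpha\norm\beta$.
\end{corollary}

\begin{proof}
Let $U$ be the span of $X^*\beta$ and let $U_0=\{v\in U:\alpha X^*v=\{0\}\}$. We may assume that $U\ne U_0$. The space $U/U_0$ has a basis of vectors $v_j\beta$, and its dual has a basis of functionals $\alpha u_i$, with $u_i,v_j\in X^*$. The action of $w$ on $U/U_0$ is determined by the numbers $\alpha u_iwv_j\beta$, so $X^*$ induces a finite monoid on $U/U_0$. Passing to the quotient Euclidean norm does not increase the norms of $\alpha$, $\beta$ or the generators. Now apply Theorem~\ref{thm:norm}.
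\end{proof}

\subsection{Denominators and Height}

The $p$-adic counterpart of Theorem~\ref{thm:norm} is much easier. For products of length $d$ it follows from Breuillard's ultrametric version of Bochi's inequality~\cite{Breuillard}. We give a direct proof for all lengths.

\begin{proposition}\label{prop:denominator}
Let $q$ be a common denominator of $X\subseteq\mat_d(\Q)$. If $X^*$ has a common denominator, and in particular if $X^*$ is finite, then $q^{d-1}$ is a common denominator of $X^*$.
\end{proposition}

\begin{proof}
Fix a prime $p$ and let $s$ be its exponent in $q$. We work over the localisation $\Z_{(p)}$. Let $L_0=\Z_{(p)}^d$, and let $L$ be the smallest module that contains $L_0$ and is preserved by $X$. By hypothesis $L$ is finitely generated. So there are a basis $v_1,\dots,v_d$ of $L_0$ and integers $0\le n_1\le\dots\le n_d$ such that the vectors $p^{-n_j}v_j$ form a basis of $L$. We have $n_1=0$, since otherwise $pL$ would contain $L_0$.

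Suppose that $n_{i+1}>n_i+s$ for some $i$, and put
\[
L'=pL+(L\cap p^{-n_i}L_0).
\]
Then $L_0\subseteq L'\subseteq L$ and $p^{-n_d}v_d\notin L'$. Each generator maps $L\cap p^{-n_i}L_0$ into $L\cap p^{-n_i-s}L_0$. The latter module is spanned by the vectors $p^{-n_j}v_j$ for $j\le i$ and $p^{-n_i-s}v_j$ for $j>i$, all of which lie in $L'$. Hence $X$ preserves $L'$, contrary to the minimality of $L$.

It follows that $n_d\le(d-1)s$, so $q^{d-1}X^*L_0\subseteq L_0$. As $p$ was arbitrary, the matrices in $q^{d-1}X^*$ have integer entries.
\end{proof}

\begin{theorem}\label{thm:height}
Let $X^*\subseteq\mat_d(\Q)$ be finite, with composition factors of dimension at most $e\le d$, and let $H=\magn{X\cup\{\id_d\}}$. Then
\[
\magn{X^*}\le(2e)^{20d}\,H^{d-1}.
\]
In particular $\magn{X^*}\le H^{41d}$, and $\magn{X^*}\le\magn X^{82d}$ if $X$ contains a nonzero matrix. If the entries of the generators are $b$-bit integers, then the entries of $X^*$ have at most $(d-1)b+O(d\log d)$ bits.
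\end{theorem}

\begin{proof}
Write $H=dq^2A$, where $q$ is the least common denominator of $X$ and $A\ge1$. Apply Theorem~\ref{thm:norm} with the standard norm and $M=dA$. Together with Proposition~\ref{prop:denominator} this gives
\[
\magn{X^*}\le d\cdot q^{2(d-1)}\cdot2^{14d}e^{20d}(dA)^{d-1}\le(2e)^{20d}H^{d-1}.
\]
If $d=1$, then $\magn{X^*}=1$. If $d\ge2$, then $2e\le d^2\le H^2$, so $\magn{X^*}\le H^{41d}$. If $X$ contains a nonzero matrix, then $\magn X\ge dq$, and so $H=\max(\magn X,dq^2)\le\magn X^2$. For $b$-bit integer generators we have $H\le d\,2^b$, which gives the last statement.
\end{proof}

\begin{corollary}\label{cor:card}
If $d\ge2$ and $X^*\subseteq\mat_d(\Q)$ is finite, then $X^*$ has $H^{O(d^3)}$ elements.
\end{corollary}

\begin{proof}
Each of the $d^2$ entries takes at most $2\magn{X^*}+1$ values.
\end{proof}

\section{Lower Bounds}

The exponent of $M$ in Theorem~\ref{thm:norm} is attained by cyclic groups. For rational $M\ge1$, the cyclic shift with weights $M,\dots,M,M^{-(d-1)}$ has order $d$ and norm at most $M$, and its $(d-1)$-th power has norm $M^{d-1}$. Proposition~\ref{prop:denominator} is sharp for the nilpotent shift divided by $q$. We next show that Theorem~\ref{thm:height} is optimal already for integer matrices.

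\begin{proposition}\label{prop:lower}
For all integers $d\ge2$ and $A\ge1$ there is a set $X\subseteq\{0,\pm A\}^{d\times d}$ such that $X^*$ is finite, all composition factors have dimension $1$, and some entry in $X^*$ has absolute value at least $4^{-d}d^{d-2}A^{d-1}$. If $d$ is a power of two, then the factor $4^{-d}$ can be omitted and $\magn{X^*}\ge H^{d-1}$.
\end{proposition}

\begin{proof}
Write $d$ as a sum of distinct powers of two $n_1>n_2>\cdots$. Let $h_1,\dots,h_d$ be the columns of the block diagonal matrix formed from Hadamard matrices of orders $n_1,n_2,\dots$. These vectors are pairwise orthogonal and have entries in $\{0,\pm1\}$. Let $X$ consist of
\[
a_i=A\,h_ih_{i+1}^{\mathsf T}\qquad(1\le i<d).
\]
In the basis $h_1,\dots,h_d$ these matrices are strictly upper triangular. So $X^*$ is finite and its composition factors have dimension $1$. Moreover
\[
a_1\cdots a_{d-1}=A^{d-1}\Bigl(\prod_{i=2}^{d-1}\norm{h_i}^2\Bigr)h_1h_d^{\mathsf T}.
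\]
This matrix has an entry of absolute value at least $A^{d-1}d^{-2}\prod_jn_j^{n_j}$.

If $d$ is a power of two, this quantity is $d^{d-2}A^{d-1}$, and $H=dA$. It remains to show that $\prod_jn_j^{n_j}\ge(d/4)^d$ for all other $d$. Put $d'=d-n_1$. By induction, the convexity of $t\log t$, and the inequality $d\le2n_1$,
\[
\prod_jn_j^{n_j}\ge n_1^{n_1}(d'/4)^{d'}\ge(d/2)^d\,4^{-d'}\ge(d/4)^d.\qedhere
\]
\end{proof}

The exponent in Corollary~\ref{cor:card} is also optimal.

\begin{proposition}
Let $d\ge4$ and $A\ge2$, and let $X$ be the set of strictly upper triangular $d\times d$ matrices with entries in $\{0,\dots,A\}$. Then $X^*$ is finite and has at least $A^{\lfloor d/4\rfloor^3}$ elements. For $A\ge d$ this is $H^{\Omega(d^3)}$.
\end{proposition}

\begin{proof}
Finiteness is clear. Put $k=\lfloor d/4\rfloor$, and let $N$ be the $2k\times2k$ matrix with ones on the superdiagonal and zeros elsewhere. For $2k\times2k$ matrices $c_1,\dots,c_k$ with entries in $\{0,\dots,A-1\}$, consider the generators
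\[
a_t=\begin{pmatrix}AN&c_t\\0&N\end{pmatrix}\qquad(1\le t\le k),
\]
padded with zeros to size $d$. The upper right block of $a_1\cdots a_k$ is $\sum_tA^{t-1}N^{t-1}c_tN^{k-t}$. For $1\le i\le k<j\le2k$, its $(i,j)$-entry is
\[
\sum_{t=1}^kA^{t-1}(c_t)_{i+t-1,\;j-k+t}.
\]
The $k^3$ base-$A$ digits appearing in these expressions can be chosen independently, which gives $A^{k^3}$ distinct products. If $A\ge d$, then $H=dA\le A^2$.
\end{proof}

\section{Finiteness, Membership and Integrality}

We return to the three problems studied in~\cite{AGLSW}. The input is a finite set $X\subseteq\mat_d(\Q)$, with $d\ge2$ and fractions in lowest terms. The Finiteness Problem asks whether $X^*$ is finite. The Finite Membership Problem asks whether a further given matrix lies in $X^*$, which is promised to be finite. The Integrality Problem asks whether $X$ is conjugate to a set of integer matrices. Let $n$ be the input length, $q$ the least common denominator of $X$, and $H=\magn{X\cup\{\id_d\}}$.

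The algorithms below are those of~\cite{AGLSW} with the new bounds, except that the first stores a single column.

\begin{corollary}
The Finiteness Problem is decidable in nondeterministic space $O(d^2\log H+\log n)$ and in deterministic time $H^{O(d^2)}n^{O(1)}$. The Finite Membership Problem is decidable in nondeterministic space $O(d^3\log H+\log n)$.
\end{corollary}

\begin{proof}
Call a vector $v$ \emph{admissible} if $q^{d-1}v$ is an integer vector with entries of absolute value at most $(2d)^{20d}H^{d-1}$. There are $H^{O(d^2)}$ admissible vectors. If $X^*$ is finite, then all columns of its elements are admissible, by Theorem~\ref{thm:norm} and Proposition~\ref{prop:denominator}. Conversely, if all these columns are admissible, then $X^*$ is finite.

To recognise infinite monoids, guess a standard basis vector and repeatedly multiply it by a guessed generator. Accept as soon as the vector is not admissible. This takes space $O(d^2\log H+\log n)$, and the Immerman--Szelepcs\'enyi theorem gives the same bound for the complement. A search through the admissible vectors gives the time bound.

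For membership, guess a product one generator at a time. By the promise, it consists at each step of $d$ admissible columns.
\end{proof}

For integer matrices written with a fixed number $b$ of bits per entry we have $n\ge d^2b$. Finiteness is then decidable in nondeterministic space $O(n\log n)$.

Proposition~\ref{prop:denominator} also shortens the algorithm for the Integrality Problem. It is shown in~\cite[Section~7]{AGLSW} that $X$ is conjugate to a set of integer matrices exactly when $X^*$ has a common denominator. It is also shown there that a candidate denominator, given in binary, can be tested in polynomial time. The candidate in~\cite{AGLSW} is computed from a Wedderburn--Malcev form and a trace determinant. By Proposition~\ref{prop:denominator} one can simply test $q^{d-1}$.

\section{Discussion}

The largest entry of a finite monoid generated by integer matrices with entries bounded by $A$ is $d^{\Theta(d)}A^{d-1}$. We have not tried to optimise the constant in the exponent of $d$. It is natural to ask whether Theorem~\ref{thm:norm} holds with $2^{O(d)}$ in place of $2^{14d}e^{20d}$. By Proposition~\ref{prop:lower}, this would determine the largest entry up to a factor $2^{O(d)}$ for all finite monoids, as our results do when the composition factors have bounded dimension.

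The exact complexity of the Finiteness Problem remains open. Since the height bound is now optimal, a further asymptotic gain cannot come from sharpening it.

\end{document}
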